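\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Cone Angles beyond $2\pi$ and the Conical K\"ahler-Ricci Flow.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen-Wang and Guo-Song proved that the conical K\"ahler-Ricci flow exists for a short time when all cone angles are less than $2\pi$. We prove this, in every dimension, for arbitrary angles along a smooth divisor. Along a normal crossing divisor we prove it when the angles $2\pi\beta_i$, $2\pi\beta_j$ of any two components that meet satisfy $1/\beta_i+1/\beta_j>2$, and we show that this condition is sharp. At positive times, near the smooth part of the divisor, the potential is a smooth function of the holomorphic coordinates and of $|z|^{2\beta}$. In particular its expansion contains no logarithms.
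\end{abstract}

\section{Introduction.}

Let $M$ be a compact K\"ahler manifold of dimension $n$, and let $D=\sum_jD_j$ be a divisor with simple normal crossings. Let $S_j$ be a defining section of $D_j$, and attach to $D_j$ a number $\beta_j>0$, $\beta_j\neq1$. We ask when the K\"ahler-Ricci flow can be run so that it keeps a cone singularity of angle $2\pi\beta_j$ along each $D_j$. Building on Donaldson's linear theory \cite{Don}, Chen and Wang \cite{CW} showed that this is possible for a short time if $D$ is smooth and $\beta_j<1$. In this article we remove the upper bound on the angles and find the exact condition needed at the crossings.

We first recall what is known. For angles less than $2\pi$, Guo and Song \cite{GS} extended the theorem of \cite{CW} to normal crossings, and long time existence along a smooth divisor was established in \cite{CW2}, \cite{LZ}, \cite{Shen}. On Riemann surfaces all angles are allowed, by the work of Yin \cite{Yin} and of Mazzeo-Rubinstein-Sesum \cite{MRS}. For all angles and dimensions there is a weak solution with bounded potential \cite{ST}, \cite{BG}, \cite{GLZ}, but that theory does not describe the metric near $D$. We know of no earlier general existence theorem that keeps a cone angle larger than $2\pi$ when $n\ge2$.

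Even the definition of a conical metric has to be reconsidered for such angles (see Remark \ref{rmk:split}). To each set $J$ of indices with $\bigcap_{j\in J}D_j\ne\emptyset$, including $J=\emptyset$, we associate the \emph{model} $\C^J\times\C^{n-|J|}$, with coordinates $(z,w)$ and
\[
s_j=|z_j|^{2\beta_j},\qquad \Psi=\sum_{j\in J}s_j+|w|^2,\qquad \omega_\beta=\ddb\Psi,\qquad \Sigma=\bigcup_{j\in J}\{z_j=0\}.
\]
Let $B_r(q)$ be the metric ball of the flat cone metric $\omega_\beta$, normalized so that $B_r=B_r(0)=\{\Psi<r^2\}$. Put $Q_r=B_r\times(-r^2,0]$. A \emph{chart} is a holomorphic embedding $F:B_r(q)\to M$ such that $F^{-1}(D_j)$ is $\{z_j=0\}\cap B_r(q)$ for $j\in J$ and is empty for $j\notin J$.

\begin{defi}\label{def:conical}
For a closed positive $(1,1)$ current $\omega$ with bounded local potentials, set
\[
\Theta_\omega(r)=\sup_{p\in M}\ \inf_{F,u}\ r^{-2}\sup_{B_r(q)}|u-\Psi|.
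\]
The infimum is over all charts $F:B_r(q)\to M$ with $F(q)=p$ and all plurisubharmonic $u$ with $\ddb u=F^*\omega$. We call $\omega$ an $(\alpha,\beta)$ conical metric if its local potentials are continuous and $\Theta_\omega(r)=O(r^\alpha)$ as $r\to0$.
\end{defi}

The conical K\"ahler-Ricci flow is
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-Ric(\omega)+2\pi\sum_j(1-\beta_j)[D_j].
\end{equation}
The additional term $\beta\omega$ in \cite{CW} is removed by rescaling. Let $\omega_0=\theta_0+\ddb\varphi_0\ge0$, with $\theta_0$ a K\"ahler form and $\varphi_0$ continuous. Let $T_{\max}$ be the supremum of the $t$ for which $[\theta_0]+2\pi t\,c_1(K_M+\sum(1-\beta_j)D_j)$ is K\"ahler. Given $T<T_{\max}$, choose a smooth volume form $\Omega$ such that, with $\mu=\prod|S_j|^{2\beta_j-2}\Omega$, the forms $\theta_t=\theta_0+t\ddb\log\mu$ extend from $M\setminus D$ to K\"ahler forms on $M$ for $0\le t\le T$. We understand (\ref{flow}) as the equation
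\begin{equation}\label{pflow}
\frac{\partial\varphi}{\partial t}=\log\frac{(\theta_t+\ddb\varphi)^n}{\mu},\qquad \omega(t)=\theta_t+\ddb\varphi .
\end{equation}
It has a unique bounded solution, the \emph{weak flow} (Theorem \ref{thm:weak}). In a chart $F$, a \emph{flow potential} is a function $u$ with $\ddb u=F^*\omega(t)$ and
\begin{equation}\label{local}
\N(u):=\frac{\partial u}{\partial t}-\log\frac{(\ddb u)^n}{\omega_\beta^n}=0\quad\text{off }\Sigma .
\end{equation}
Finally, put
\[
\alpha_*=\min\Big\{1,\ \frac1{\beta_j},\ \frac1{\beta_i}+\frac1{\beta_k}-2\Big\},
\]
where $j$ runs over all indices and $(i,k)$ over the pairs of distinct components that meet. Our main theorem is the following.

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{angle}
\frac1{\beta_i}+\frac1{\beta_j}>2\quad\text{whenever } i\ne j\text{ and }D_i\cap D_j\neq\emptyset .
\end{equation}
There is an $\ep_0>0$, depending only on $n$ and the $\beta_j$, with the following property. Suppose $\Theta_{\omega_0}(r)\le\ep_0$ for all $r\le r_0$, and let $T\le r_0^2$, $T<T_{\max}$. Then (\ref{flow}) has a solution on $[0,T]$ starting from $\omega_0$, unique among weak flows and smooth on $(M\setminus D)\times(0,T]$, such that for every $\gamma\in(0,\alpha_*)$ the following hold.
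\begin{enumerate}
\item For $t\in(0,T]$, $\omega(t)$ is a $(\gamma,\beta)$ conical metric. More precisely, for $r\le r_0/2$,
\[
\Theta_{\omega(t)}(r)\le C(r/R)^\gamma\,\Theta_{\omega_0}(R),\qquad R=\max\{2r,\sqrt t\}.
\]
\item If $\omega_0$ is $(\alpha,\beta)$ conical with $0<\alpha<\alpha_*$, then so is $\omega(t)$, uniformly for $t\in[0,T]$.
\item For every $(p,t_0)\in M\times(0,T]$ there are a chart with $F(0)=p$ and a flow potential $u$ such that, near $(0,t_0)$ and for $t\le t_0$,
\begin{equation}\label{tangent}
u=\Psi+O\big((\Psi+t_0-t)^{1+\gamma/2}\big).
\end{equation}
\end{enumerate}
\end{thm}

Condition (\ref{angle}) is empty if $D$ is smooth, and it is automatic if all $\beta_j<1$. The hypothesis on $\omega_0$ holds for every $(\alpha,\beta)$ conical metric once $r_0$ is small. Such metrics are plentiful.

\begin{prop}\label{prop:initial}
If $D$ is smooth, then for arbitrary angles every K\"ahler class contains an $(\alpha_*,\beta)$ conical metric.
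\end{prop}

\begin{rmk}
When all $\beta_j<1$, the initial metrics of \cite{CW} and \cite{GS} satisfy Definition \ref{def:conical}, and our solution is H\"older continuous in their sense with the same exponent as the initial metric. This is proved in the appendix. So the short time existence theorems of those papers for (\ref{flow}) are contained in ours, without their loss of exponent.
\end{rmk}

\begin{rmk}\label{rmk:split}
Let $D$ be smooth and $\beta>1$. Suppose that a metric is uniformly equivalent to $\omega_\beta$ in charts covering $D$, as is required in \cite{CW}. For two such charts $(z,w)$ and $(z',w')$, the form $dw'$ is bounded, which forces $\partial w'/\partial z=0$ on $D$. The lines $\C\partial_z$ then form a holomorphic complement of $TD$ in $TM|_D$. This is impossible already for a conic in $\mathbb P^2$, where $TM|_D=\mathcal O(3)^{\oplus2}$ and $TD=\mathcal O(2)$. For this reason the chart in Definition \ref{def:conical} is allowed to depend on the point.
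\end{rmk}

Condition (\ref{angle}) cannot be weakened, even to allow equality.

\begin{thm}\label{thm:sharp}
Suppose $1/\beta_1+1/\beta_2\le2$. On $\mathbb P^1\times\mathbb P^1$, give the curves $\{z_j=0\}$ and $\{z_j=\infty\}$ the angle $2\pi\beta_j$. There is a conical metric $\omega_0$, which is a product near $D$, whose weak flow does not satisfy (\ref{tangent}) at $p=(0,0)$ for any $t_0>0$, $\gamma>0$, chart and flow potential.
\end{thm}

Away from the crossings we determine the regularity completely. In a model with one cone factor, call a potential \emph{regular} if it has the form
\begin{equation}\label{regular}
u=\Phi_0(z,w)+|z|^{2\beta}\,\Phi_1(z,w,|z|^{2\beta}),
\end{equation}
where $\Phi_0,\Phi_1$ are $C^\infty$ and, along $\Sigma$, we have $\Phi_1>0$, the form $\ddb\Phi_0$ is positive on $T\Sigma$, and $(\ddb\Phi_0)^n$ vanishes to infinite order. This notion does not depend on the chart.

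\begin{thm}\label{thm:smooth}
In Theorem \ref{thm:main}, let $p$ be a smooth point of $D$, with angle $2\pi\beta$, and let $t_0\in(0,T]$. Near $(p,t_0)$ the flow has regular potentials, with $\Phi_0,\Phi_1$ smooth in $t$ as well. In suitable smooth coordinates $(z,y)$ with $D=\{z=0\}$, the Riemannian metric at time $t_0$ is
\begin{equation}\label{edge}
d\rho^2+\beta^2\rho^2d\vartheta^2+g_D(y)+O(\rho^{\min\{1,1/\beta\}}),\qquad \rho=|z|^\beta,\quad\vartheta=\arg z .
\end{equation}
Here $g_D$ is a smooth K\"ahler metric on $D$, and the error is measured in the leading metric.
\end{thm}

\begin{rmk}
Theorem \ref{thm:smooth} gives new information for $\beta<1$ too. A conical K\"ahler-Einstein metric evolves by scaling, so its potentials are regular. The expansions of Jeffres-Mazzeo-Rubinstein \cite{JMR} and Yin-Zheng \cite{YZ} for these metrics allow powers of $\log\rho$, and (\ref{regular}) shows that none occur. For $n=1$ their absence is due to Yin \cite{Yin}.
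\end{rmk}

\begin{rmk}
For $\beta>1$ we do not decide whether the cone structure lasts until $T_{\max}$. When a component with $\beta_j>1$ meets another component, the only initial metrics we exhibit are products of those in Proposition \ref{prop:initial}.
\end{rmk}

The key to Theorems \ref{thm:main} and \ref{thm:smooth} is a local nonlinear estimate, which takes the place of the Schauder estimate in \cite{CW}. Let $\mathcal G$ be the finite dimensional Lie group of maps
\[
(z_j,w)\mapsto(c_jz_j,\ Aw+g(z)),
\]
where $c_j\ne0$, $A$ is invertible, and $g$ is a combination of the monomials $z_j^m$ with $1\le m<(1+\alpha_*)\beta_j$. The norm of a polynomial is the largest modulus of its coefficients.

\begin{thm}\label{thm:eps}
Assume (\ref{angle}) and let $0<\gamma<\alpha_*$. There are $\ep_1$ and $C$ with the following property. Let $u$ solve (\ref{local}) on $Q_1$, with $|u-\Psi|\le\ep\le\ep_1$. Then there are $G\in\mathcal G$ and a function $\ell$, the sum of a multiple of $t$ and a pluriharmonic polynomial of bounded degree, such that $|G-\mathrm{id}|+|\ell|\le C\ep$, the function $\hat u=u\circ G-\ell$ solves (\ref{local}), and
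\[
|\hat u-\Psi|\le C\ep\,r^{2+\gamma}\quad\text{on }Q_r,\quad r\le1/2 .
\]
\end{thm}

The proof is an improvement of flatness in the manner of Caffarelli \cite{Caf} and Savin \cite{Sav}. Three of its ideas come from the work of Sz\'ekelyhidi \cite{Sz} and Chiu-Sz\'ekelyhidi \cite{CS} on K\"ahler-Einstein metrics: working with the sup norm of the potential, proving that it does not concentrate on the singular set, and absorbing harmonic functions by automorphisms. Polynomial approximation on products of cones with angles less than $2\pi$ was used by de Borbon-Edwards \cite{dBE}.

The cones in those papers have nonnegative Ricci curvature, and their harmonic functions of less than quadratic growth are pluriharmonic. This fails when $\beta>1$. The harmonic function $\Re(z\bar w)$ has degree $1+1/\beta<2$ and unbounded complex Hessian, so the Schauder estimate is false. However, this function is generated by the shear $w\mapsto w+cz$, which preserves the equation and can be absorbed. The function $\Re(z_1\bar z_2)$ at a crossing is not generated by a symmetry, and (\ref{angle}) says exactly that its degree exceeds $2$. The main steps depend on each other as follows (L, P, T stand for lemma, proposition, theorem).
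\[
\begin{array}{ccccccccc}
\text{L\ref{lem:heat}}&\to&\text{P\ref{prop:approx}}&\to&\text{T\ref{thm:eps}}&\to&\text{T\ref{thm:main}}&\leftarrow&\text{P\ref{prop:persist}}\\
&&\downarrow&&\downarrow&&&&\uparrow\\
\text{L\ref{lem:formal}}&\to&\text{P\ref{prop:high}}&\to&\text{T\ref{thm:smooth}}&\leftarrow&\text{L\ref{lem:normal}}&&\text{L\ref{lem:charts}}
\end{array}
\]

Organization: Section \ref{sec:setup} fixes notation and states the results we quote. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:eps}, which is proved in Sections \ref{sec:heat} and \ref{sec:eps}. Sections \ref{sec:high} and \ref{sec:normal} prove Theorem \ref{thm:smooth} and Proposition \ref{prop:initial}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. The appendix compares our classes with Donaldson's.

\section{Notation and quoted results.}\label{sec:setup}

The dilations of a model are $\delta_r(z_j,w,t)=(r^{1/\beta_j}z_j,rw,r^2t)$. We write $u^r=r^{-2}u\circ\delta_r$. Then $\Psi^r=\Psi$ and $\N(u^r)=\N(u)\circ\delta_r$. A \emph{polynomial} is a polynomial in $z_j,\bar z_j,s_j,w,\bar w,t$, and \emph{degree} means homogeneity under $\delta_r$. A polynomial is \emph{reduced} if none of its monomials is divisible by some $z_j\bar z_j$. Reduced monomials are linearly independent as functions.

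If $q_j\neq0$, a branch of $z_j^{\beta_j}$ is a flat coordinate near $q$, which can be counted among the $w$. We call this \emph{flattening} the index $j$. It is possible on $B_r(q)$ when $|q_j|^{\beta_j}/r$ is large enough. Flattening and translation in $w$ preserve $\omega_\beta$ and change $\Psi$ by a pluriharmonic function. Hence, for a chart of radius $1$, we may always assume that $q$ lies in a fixed compact set.

A smooth function is \emph{tame} if, for each $j$, it is independent of $z_j$ near $\{z_j=0\}$. Its complex Hessian is then locally bounded with respect to $\omega_\beta$. By the Stone-Weierstrass theorem, tame functions are dense in the continuous functions on any compact set. For $q$ in a compact set and fixed $\varrho$, there is a tame \emph{bump} $0\le\chi\le1$, equal to $1$ near $q$ and supported in $B_\varrho(q)$, with $|\ddb\chi|_{\omega_\beta}$ uniformly bounded.

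A function on a space-time domain is \emph{admissible} if it is bounded and, off $\Sigma$, smooth and strictly plurisubharmonic in space. A \emph{solution} is an admissible $u$ with $\N(u)=0$. The operator $\N$ is convex. Let $\Delta=\operatorname{tr}_{\omega_\beta}\ddb$. We call $v$ \emph{caloric} if $(\partial_t-\Delta)v=0$ off $\Sigma$. Unless we say otherwise, constants depend only on $n$, the $\beta_j$, and the exponents in the statement at hand.

We quote two results. The first is a special case of \cite[Theorem 4.3.3]{BG}; see also \cite{ST}, \cite{GLZ}.

\begin{thm}\label{thm:weak}
For $\varphi_0$, $\theta_t$ and $\mu$ as in the introduction, there is a unique bounded continuous $\varphi$ on $(M\setminus D)\times[0,T]$ which equals $\varphi_0$ at $t=0$ and, for $t>0$, is smooth and solves (\ref{pflow}) with $\omega(t)>0$.
\end{thm}

The second is Yu Wang's parabolic version \cite[Corollary 1.2]{Wa} of Savin's theorem. We apply it in flat coordinates and follow it by the usual Schauder estimates.

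\begin{thm}\label{thm:savin}
If solutions $u_i$ converge uniformly to $\Psi$ on $Q_1$, then they converge smoothly on compact subsets of $Q_1\setminus\Sigma$.
\end{thm}

\begin{lem}\label{lem:comp}
(a) Let $u,\tilde u$ be admissible on a bounded cylinder, and continuous up to its boundary off $\Sigma$. If $\N(\tilde u)\le\N(u)$, and $\tilde u\le u$ on the parabolic boundary off $\Sigma$, then $\tilde u\le u$.

(b) Let $\varphi,\tilde\varphi$ be weak flows and $W\subset M\setminus D$ an open set. If $\tilde\varphi\le\varphi$ on $W\times\{0\}$ and on $(\partial W\setminus D)\times[0,T]$, then $\tilde\varphi\le\varphi$ on $W\times[0,T]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
For (a), apply the classical maximum principle to $u$ and $\tilde u+\sigma(\sum\log|z_j|-C-t)$, and let $\sigma\downarrow0$. For (b), take $c$ small and $C$ large. Then
\[
\psi=c\sum_j\log|S_j|^2+c\sum_{\beta_j<1}|S_j|^{2\beta_j}-C(1+t)
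\]
is a strict subsolution of (\ref{pflow}), lies below $\varphi$, and tends to $-\infty$ at $D$. Compare $\varphi$ with $(1-\sigma)\tilde\varphi+\sigma\psi$ and let $\sigma\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:eps}.}\label{sec:main}

Let $\varphi$ be the weak flow. For a chart $F$, the function $h_F=\log(F^*\mu/\omega_\beta^n)$ is smooth across $\Sigma$. If $\ddb u_0=F^*\omega_0$, then
\begin{equation}\label{fp}
u=u_0+(\varphi-\varphi_0)\circ F+t\,h_F
\end{equation}
is a flow potential. Define $\Theta(p,t,r)$ as the infimum of $r^{-2}\sup|u-\Psi|$ over all charts $F:B_r(q)\to M$ with $F(q)=p$ and all flow potentials on $B_r(q)\times\big((t-r^2,t]\cap[0,T]\big)$. Then
\begin{equation}\label{restrict}
\Theta_{\omega(t)}(r)\le\sup_p\Theta(p,t,r),\qquad\Theta(p,t,\lambda r)\le\lambda^{-2}\Theta(p,t,r)\quad(\lambda\le1).
\end{equation}

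We first show that flatness at scale $r$ survives for a time $r^2$. For this we compare the volume forms of two flat charts.

\begin{lem}\label{lem:charts}
Let $F:B_r(q)\to M$ and $F':B_r(q')\to M$ be charts with $F(q)=F'(q')$. Suppose $\omega_0$ has potentials $u,u'$ in them with $|u-\Psi|,\,|u'-\Psi'|\le\ep r^2$. If $\ep$ is small, then $|h_F(q)-h_{F'}(q')|\le C\ep$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
We may assume that $r=1$ and that $q,q'$ lie in fixed compact sets.

\emph{Step 1: $F'(B_c(q'))\subset F(B_{1/2}(q))$ for a uniform $c>0$.} Otherwise, by connectedness, there are $x'\in B_c(q')$ and $x\in\partial B_{1/2}(q)$ with $F'(x')=F(x)$. Take tame bumps $\chi_1,\chi_2$ in $B_{1/5}(q)$ and $B_{1/5}(x)$, and a uniform $\kappa>0$ such that $\Psi+\kappa\chi_i$ is plurisubharmonic. Put
\[
b_i=\max\{\Psi+\kappa\chi_i-u-2\ep,\,0\}\circ F^{-1},
\]
extended by zero to $M$. These functions are $\omega_0$-plurisubharmonic and have disjoint supports. They satisfy $0\le b_1+b_2\le\kappa$ and $b_1(F'(q')),\,b_2(F'(x'))\ge\kappa-3\ep$.

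Choose a Euclidean ball $\mathbb B$ about $q'$, of uniform radius, whose double lies in $B_1(q')$ and on whose double $\Psi'$ oscillates by at most $\kappa/10$. The functions $u'+b_i\circ F'$ are plurisubharmonic. For small $\ep$, the mean value inequality shows that $b_1\circ F'$ has mean at least $0.8\kappa$ on $\mathbb B$. The same holds for $b_2\circ F'$ on the translate of $\mathbb B$ centered at $x'$. If $c$ is small, the two balls share nine tenths of their volume. Then $(b_1+b_2)\circ F'$ has mean at least $1.5\kappa$ on $\mathbb B$, a contradiction.

\emph{Step 2.} On $B_c(q')$ put $Z=F^{-1}\circ F'$ and $\tilde\Psi=\Psi\circ Z+(u'-u\circ Z)$. The term in parentheses is pluriharmonic. Hence $\tilde\Psi$ is plurisubharmonic, $|\tilde\Psi-\Psi'|\le2\ep$, and
\[
(\ddb\tilde\Psi)^n=e^f(\ddb\Psi')^n,\qquad f=h_{F'}-h_F\circ Z .
\]
Both metrics are flat off $\Sigma$, so the smooth function $f$ is pluriharmonic.

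Take a smooth probability measure in $B_c(q')$ which is invariant under rotation of each coordinate about $q'$. We can support it in a product of annuli at a uniform distance from $\Sigma$, and so write it as $\xi(\ddb\Psi')^n$ with $|\xi|_{C^2}\le C$. The mean value inequality for $e^f$, integration by parts and the Chern-Levine-Nirenberg inequality give
\[
e^{f(q')}-1\le\int(\tilde\Psi-\Psi')\,\ddb\xi\wedge\sum_{k=0}^{n-1}(\ddb\tilde\Psi)^k\wedge(\ddb\Psi')^{n-1-k}\le C\ep .
\]
Exchanging the two charts gives the opposite bound.
\end{proof}

\begin{prop}\label{prop:persist}
There are $\ep_2,C$ such that if $\Theta_{\omega_0}(R)<\ep\le\ep_2$, then $\Theta(p,t,R/2)<C\ep$ for all $p\in M$ and $0\le t\le\min\{R^2,T\}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:persist}]
Rescale so that $R=1$, and consider only times $t\le\min\{1,T\}$. For each $p$ choose a chart $F_p:B_1(q_p)\to M$ with $F_p(q_p)=p$ and a potential of $\omega_0$ within $\ep$ of $\Psi$. Let $u_p$ be the corresponding flow potential (\ref{fp}), and put $h(p)=h_{F_p}(q_p)$. Lemma \ref{lem:charts}, applied to balls of radius $1/2$, gives $|h_{F_p}-h\circ F_p|\le C\ep$ on $\bar B_{1/2}(q_p)$. In particular $h$ is locally bounded, hence bounded. So $Y=\varphi-\varphi_0+th$ is bounded off $D$, and
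\begin{equation}\label{Y}
|u_p-\Psi-Y\circ F_p|\le C_1\ep\quad\text{on }\bar B_{1/2}(q_p).
\end{equation}

Let $1-\chi$ be a tame bump in $B_{1/2}(q_p)$. For a uniform $A$ and small $\ep$, the function $\psi=\Psi-3C_1\ep\chi-A\ep t$ is admissible and satisfies $\N(\psi)\le0$. Let $m$ be the infimum of $Y+A\ep t$ over $M\setminus D$ and all times considered. By (\ref{Y}), $u_p-\psi\ge m+2C_1\ep$ on $\partial B_{1/2}(q_p)$. At $t=0$ we have $u_p-\psi\ge-\ep$. Apply Lemma \ref{lem:comp}(a) and evaluate at $q_p$. For $p\notin D$ we get
\[
Y(p,t)+A\ep t\ge\min\{m+2C_1\ep,\,-\ep\}-C_1\ep .
\]
Taking the infimum gives $m\ge\min\{m+C_1\ep,-(1+C_1)\ep\}$. Since $m$ is finite, $m\ge-(1+C_1)\ep$. The barrier $\Psi+3C_1\ep\chi+A\ep t$ gives the upper bound in the same way. So $|Y|\le C\ep$, and (\ref{Y}) finishes the proof.
\end{proof}

Next we adapt Theorem \ref{thm:eps} to balls that are not centered at the vertex.

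\begin{lem}\label{lem:off}
For $0<\gamma<\alpha_*$ there are $\ep_\gamma,\lambda_\gamma>0$ such that, if $r^2\le t$ and $\Theta(p,t,r)<\ep\le\ep_\gamma$, then $\Theta(p,t,\lambda r)<\lambda^\gamma\ep$ for some $\lambda\in[\lambda_\gamma,1/4]$. In passing from the old chart to the new one, each index $j$ is either flattened, or $|q_j|^{\beta_j}$ changes by a factor in $[1/2,2]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:off}]
Rescale so that $r=1$, and move $t$ to $0$. The center $q$ of the given chart $F$ lies in a fixed compact set. By a finite covering, it suffices to treat the $q$ near a given point $\bar q$, with constants depending on $\bar q$.

Flatten all $j$ with $\bar q_j\ne0$ and translate. This identifies some ball $B_\varrho(\bar q)$, $\varrho\le1/2$, with the centered ball $B_\varrho$ of a model. Apply Theorem \ref{thm:eps} on $Q_\varrho$ with an exponent $\gamma'\in(\gamma,\alpha_*)$. We get a chart $F\circ G$, with $G=\mathrm{id}+O(\ep)$, and a flow potential with $|\hat u-\Psi|\le C\ep\lambda^{2+\gamma'}$ on $Q_{2\lambda}$ for $\lambda\le\varrho/4$. Fix such a $\lambda$ with $C\lambda^{\gamma'}<\lambda^\gamma$. If $\ep$ is small and $q$ is near $\bar q$, then $G^{-1}(q)\in B_\lambda$. The restriction of $F\circ G$ to $B_\lambda(G^{-1}(q))$ is the required chart.
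\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The solution is the weak flow. Let $\gamma_0=\alpha_*/2$, and choose $\ep_0$ with $2\ep_0\le\ep_2$ and $2C\ep_0\le\ep_{\gamma_0}$, where $C$ is the constant of Proposition \ref{prop:persist}. We claim that
\begin{equation}\label{decay}
\Theta(p,t,r)\le C(r/R)^\gamma\,\Theta_{\omega_0}(R),\qquad R=\max\{2r,\sqrt t\}.
\end{equation}
If $R=2r$, this is Proposition \ref{prop:persist}. If $R=\sqrt t$, that proposition bounds $\Theta(p,t,R/2)$. Iterate Lemma \ref{lem:off} with exponent $\gamma_0$ until the bound is below $\ep_\gamma$, which takes a bounded number of steps. Then iterate it with exponent $\gamma$. Together with (\ref{restrict}) for the intermediate radii, this proves (\ref{decay}). The estimate in item 1 follows, and the choice $\gamma=\alpha$ gives the estimate in item 2.

For item 3, choose $R\le r_0$ with $R^2/4\le t_0\le R^2$ and run the same iteration at $(p,t_0)$. At each step, the ratio of $|q_j|^{\beta_j}$ to the radius at least doubles, unless $j$ is flattened. So after finitely many steps we can flatten every $j$ with $q_j\ne0$ and assume $q=0$. We continue until Theorem \ref{thm:eps} applies, and it gives (\ref{tangent}). In particular the potentials of $\omega(t_0)$ are continuous, which completes items 1 and 2.

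For later use, note that the number of steps is bounded independently of $t_0\in[R^2/4,R^2]$, because the first chart is the same. So the radius of the centered chart is bounded below, locally uniformly in $t_0>0$.
\end{proof}

\section{Heat kernel and caloric polynomials.}\label{sec:heat}

The heat kernel of the two dimensional cone is given, for every $\beta>0$, by the classical Bessel series of Carslaw \cite{Car}; see also \cite[Proposition 4.1]{CW}. Insert the power series of the Bessel functions $I_{m/\beta}$. With our normalization of $\Delta$, the kernel at time $\tau$ becomes a constant multiple of
\begin{equation}\label{kernel}
\frac1\tau\,e^{-(s+s')/\tau}\sum_{m\ge0}\sum_{l\ge0}\frac{e_m\,(ss')^l}{\tau^{2l+m/\beta}\,l!\,\Gamma(l+m/\beta+1)},
\end{equation}
where $e_0=1$ and $e_m=(z\bar z')^m+(\bar zz')^m$ for $m\ge1$. The kernel $H(x,x',\tau)$ of a model is a product of such factors and a Gaussian.

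\begin{lem}\label{lem:heat}
There is a $\lambda_1>0$ with the following property. If $v$ is caloric on $Q_1$ and $|v|\le1$, then $v$ extends continuously to $Q_{3\lambda_1}$. For each $d>0$ there is a reduced caloric polynomial $P$ of degree less than $d$, with $|P|\le C_d$ and $|v-P|\le C_dr^d$ on $Q_r$ for $r\le\lambda_1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
The set $\Sigma$ has zero capacity. Caccioppoli's inequality with logarithmic cutoffs therefore shows that $v$ is a weak solution across $\Sigma$, with $\|\nabla v\|_{L^2(Q_{3/4})}\le C$. Let $\zeta$ be a tame cutoff in $Q_{3/4}$ that equals $1$ on $Q_{1/2}$. Then $f=(\partial_t-\Delta)(\zeta v)$ is bounded in $L^2$ and vanishes on $Q_{1/2}$. By Duhamel's formula, on $Q_{1/2}$,
\begin{equation}\label{duhamel}
v(x,t)=\int_{-1}^t\int_{B_1}H(x,x',t-t')f(x',t')\,dx'\,dt'.
\end{equation}

Regard $z_j,\bar z_j,s_j,w,\bar w$ as independent complex variables, each of modulus at most $\eta^{e}$, where $e$ is its degree and $\eta\le1$. Let $|\arg\tau|\le\pi/3$. We have $\Gamma(l+\nu+1)\ge l!\,\Gamma(\nu+1)$ and $(2y)^\nu\le e^{2y}\Gamma(\nu+1)$ for $y,\nu\ge0$. So the double sum in (\ref{kernel}) is at most $Ce^{4\eta/|\tau|}$ in modulus, and
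\[
|H|\le C|\tau|^{-n}\exp\Big(\frac{C\eta-\Psi(x')/2}{|\tau|}\Big)\quad\text{for }x'\in B_1 .
\]
If $t\ge-1/8$ and $f(x',t')\ne0$, then $\Psi(x')\ge1/4$ or $t-t'\ge1/8$. Fix a small $\eta$. By Cauchy's estimates, all derivatives of $H$ in these variables and in $\tau$ are then bounded on a smaller polydisc, and they tend to zero as $\tau\to0$ when $\Psi(x')\ge1/4$.

Thus (\ref{duhamel}) expresses $v$, near the origin, as a smooth function of $(z,w,s,t)$ with uniformly bounded derivatives. Its Taylor series is reduced, because (\ref{kernel}) is. Let $P$ be the part of degree less than $d$. Taylor's theorem gives the estimates. By induction on the degree, each homogeneous part of $P$ is a uniform limit of rescaled caloric functions, and so it is caloric.
\end{proof}

\section{Linearization and proof of Theorem \ref{thm:eps}.}\label{sec:eps}

The next proposition says that the difference of two almost flat solutions is almost caloric, uniformly up to $\Sigma$. No bound on their complex Hessians near $\Sigma$ is assumed.

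\begin{prop}\label{prop:approx}
Let $u_i$ be solutions and $\tilde u_i$ admissible functions on $Q_1$. Suppose that $\tilde u_i\to\Psi$ uniformly, and smoothly on compact subsets of $Q_1\setminus\Sigma$. Suppose also that
\[
|u_i-\tilde u_i|\le\ep_i\to0,\qquad e_i:=\sup|\N(\tilde u_i)|=o(\ep_i).
\]
Then a subsequence of $v_i=(u_i-\tilde u_i)/\ep_i$ converges, uniformly on $Q_{\lambda_1}\setminus\Sigma$, to a caloric function $v$ on $Q_1$ with $|v|\le1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By Theorem \ref{thm:savin}, $u_i\to\Psi$ smoothly on compact sets off $\Sigma$. So $\partial_tv_i-L_iv_i=o(1)$, for linear operators $L_i$ whose coefficients converge there to those of $\Delta$. By interior $L^p$ estimates, a subsequence converges locally uniformly on $Q_1\setminus\Sigma$ to a caloric $v$. By Lemma \ref{lem:heat}, $v$ is continuous on $\bar Q_{2\lambda_1}$.

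Fix $\sigma>0$. Choose a tame $\chi\le v$ on $\bar Q_{2\lambda_1}$, with $\chi\ge v-\sigma$ on $Q_{\lambda_1}$ and $\chi\le-1$ on the parabolic boundary of $Q_{2\lambda_1}$. Choose $c>0$ with $\ddb(\Psi+c\chi)\ge\omega_\beta/2$ and $c|\partial_t\chi|\le1$. Put
\[
\psi=\Psi+c\chi+2^{n+3}\sum_j\eta^2\log(1+s_j/\eta^2),
\]
with $\eta$ so small that the last term is at most $c\sigma$. We have
\[
\ddb\,\eta^2\log(1+s_j/\eta^2)=(1+s_j/\eta^2)^{-2}\,\ddb s_j .
\]
Hence $(\ddb\psi)^n\ge4\omega_\beta^n$ and $\N(\psi)\le0$ on the tube $U=Q_{2\lambda_1}\cap\{\min_js_j<\eta^2\}$. Now set
\[
b_i=\Big(1-\frac{\ep_i}c\Big)\tilde u_i+\frac{\ep_i}c\,\psi-e_i(t+1)-2\sigma\ep_i .
\]
By convexity, $\N(b_i)\le\N(u_i)$ on $U$. Moreover, uniformly,
\[
\chi-2\sigma-o(1)\le(b_i-\tilde u_i)/\ep_i\le\chi-\sigma+o(1).
\]
Where $\min s_j=\eta^2$ we have $v_i\to v\ge\chi$ uniformly. On the rest of the parabolic boundary of $U$ we have $v_i\ge-1\ge\chi$. So Lemma \ref{lem:comp}(a) gives $b_i\le u_i$ on $U$ for large $i$. Together with the convergence outside $U$, this gives $v_i\ge v-3\sigma-o(1)$ on $Q_{\lambda_1}\setminus\Sigma$.

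For the upper bound, exchange $u_i$ and $\tilde u_i$ and replace $v$ by $-v$. The new barrier satisfies $\N(b_i)\le-e_i\le\N(\tilde u_i)$, so the same comparison applies.
\end{proof}

\begin{lem}\label{lem:step}
Let $0<\gamma<\alpha_*$. There are $\lambda\in(0,1/2)$, $\ep_1$ and $C$ with the following property. If $u$ is a solution on $Q_1$ and $|u-\Psi|\le\ep\le\ep_1$, then there are $\Lambda\in\mathcal G$ and $\ell$ as in Theorem \ref{thm:eps}, with $|\Lambda-\mathrm{id}|+|\ell|\le C\ep$, such that $u'=(u-\ell)\circ\Lambda$ is a solution and $|u'-\Psi|\le\lambda^{2+\gamma}\ep$ on $Q_\lambda$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $d=2+\alpha_*$. We first list the reduced monomials of degree less than $d$. Every variable has degree at least $\alpha_*$. So such a monomial has no further factor if it contains $s_j$, or $t$, or two of the variables $w,\bar w$. By the definition of $\alpha_*$, it cannot involve two different $z$ variables. What remains is holomorphic, antiholomorphic, or one of $z_j^m\bar w_l$ and $\bar z_j^mw_l$. Thus a real reduced caloric polynomial of degree less than $d$ has the form
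\[
P=2\Re f+\sum_jc_js_j+\langle Aw,w\rangle+2\Re\langle g(z),w\rangle+bt,\qquad b=\sum_jc_j+\operatorname{tr}A,
\]
with $f$ holomorphic, $A$ Hermitian, and $g$ as in the definition of $\mathcal G$. Define
\[
Z_\ep(z,w)=\big(e^{\ep c_j/2\beta_j}z_j,\ e^{\ep A/2}w+\ep g(z)\big),\qquad\ell_\ep=\ep(2\Re f+bt).
\]
Then
\[
\Psi\circ Z_\ep+\ell_\ep=\Psi+\ep P+O(\ep^2),\qquad Z_\ep^*\omega_\beta^n=e^{\ep b}\omega_\beta^n .
\]
By the second identity, $(u-\ell_\ep)\circ Z_\ep^{-1}$ is a solution whenever $u$ is.

Fix $\lambda\le\lambda_1/2$ with $C_d(2\lambda)^d<\lambda^{2+\gamma}$, and fix $C$ large in terms of $C_d$. Suppose the lemma fails for solutions $u_i$ with $\ep_i\to0$. Apply Proposition \ref{prop:approx} with $\tilde u_i=\Psi$, and then Lemma \ref{lem:heat}. We obtain $P$ with $|P|\le C_d$ such that, along a subsequence,
\[
|u_i-\Psi-\ep_iP|\le\big(C_d(2\lambda)^d+o(1)\big)\ep_i\quad\text{on }Q_{2\lambda}.
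\]
Then $\Lambda=Z_{\ep_i}^{-1}$ and $\ell=\ell_{\ep_i}$ satisfy the conclusion for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Let $2+\gamma_1$ be the largest degree of a monomial that is less than $2+\alpha_*$. We may increase $\gamma$ so that $\gamma>\gamma_1$. Put $u_0=u$ and $\sigma_i=\ep\lambda^{i\gamma}$. Lemma \ref{lem:step} produces solutions $u_{i+1}=((u_i-\ell_i)\circ\Lambda_i)^\lambda$ on $Q_1$ with
\[
|u_i-\Psi|\le\sigma_i,\qquad|\Lambda_i-\mathrm{id}|+|\ell_i|\le C\sigma_i .
\]
Conjugation by $\delta_r$ multiplies the coefficient of $z_j^m$ in $g$ by $r^{1-m/\beta_j}$, which is at most $r^{-\gamma_1}$ for $r\le1$. It leaves the other coefficients unchanged. Since $\gamma>\gamma_1$, the product
\[
G_i=\Lambda_i\circ(\delta_\lambda\Lambda_{i+1}\delta_\lambda^{-1})\circ(\delta_\lambda^2\Lambda_{i+2}\delta_\lambda^{-2})\circ\cdots
\]
converges in $\mathcal G$, and $G_i=\mathrm{id}+O(\sigma_i)$. So $|u_i\circ G_i-\Psi|\le C\sigma_i$ on $Q_{1/2}$. From $G_i\delta_\lambda=\Lambda_i\delta_\lambda G_{i+1}$ we get
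\[
u_i\circ G_i=\Big(u\circ G_0-\sum_{m<i}k_m\Big)^{\lambda^i},\qquad\text{where }(k_m)^{\lambda^m}=\ell_m\circ G_m .
\]

Each $k_m$ is a multiple of $t$ plus a pluriharmonic polynomial of bounded degree. Its part of degree $e$ is $O(\ep\lambda^{m(2+\gamma-e)})$, and the value $e=2+\gamma$ does not occur. Let $\ell$ be the sum, over all $m$, of the parts of degree less than $2+\gamma$. Summing geometric series gives $(\ell-\sum_{m<i}k_m)^{\lambda^i}=O(\sigma_i)$. Hence $\hat u=u\circ G_0-\ell$ satisfies $|\hat u^{\lambda^i}-\Psi|\le C\sigma_i$ on $Q_{1/2}$, which is the required estimate. Finally, $\N(\hat u)$ is a constant, and it equals $\N(\hat u^{\lambda^i})=O(\sigma_i)$ for every $i$. So it vanishes.
\end{proof}

\section{Asymptotic expansion near the divisor.}\label{sec:high}

In this section the model has one cone factor, and $y=(w,t)$. Put $\mathsf D=z\partial_z+\beta s\partial_s$ and $\bar{\mathsf D}=\bar z\partial_{\bar z}+\beta s\partial_s$. These operators become $z\partial_z$ and $\bar z\partial_{\bar z}$ on substituting $s=|z|^{2\beta}$. As in \cite{YZ}, we solve the equation for the normal Laplacian. With $k,l$ referring to the variables $w$, equation (\ref{local}) reads
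\begin{equation}\label{schur}
\mathsf D\bar{\mathsf D}u=\sum_{k,l}u^{k\bar l}\,\mathsf Du_{\bar l}\,\bar{\mathsf D}u_k+\frac{\beta^2s\,e^{u_t}}{\det(u_{k\bar l})}.
\end{equation}

Consider formal power series in $z,\bar z,s$ with coefficients smooth in $y$. The \emph{order} of $z^i\bar z^js^m$ is $i+j+m$. Let $I$ be the ideal $(z\bar z,s)$. A \emph{Cauchy datum} is a series $a=a_0(y)+2\Re\sum_{m\ge1}a_m(y)z^m$ with $a_0$ real.

If $((a_0)_{k\bar l})>0$, then (\ref{schur}) has a unique formal solution $U[a]\in a+I$. Indeed, $\mathsf D$ takes values in $(z,s)$ and $\bar{\mathsf D}$ in $(\bar z,s)$. So the right side of (\ref{schur}) lies in $I$, and its terms of a given order involve only terms of $u$ of lower order. The left side multiplies $z^i\bar z^js^m$ by $(i+\beta m)(j+\beta m)$, which is nonzero exactly when the monomial lies in $I$. This is the reason why no logarithms appear. Each coefficient of $U[a]$ is a smooth function of finitely many derivatives of the $a_m$.

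Fix $d>2$ which is not the degree of a monomial, and $N$ with $(N+1)\min\{2,1/\beta\}\ge d+2$. Let $\mathcal V$ be the finite dimensional space of polynomial Cauchy data of degree less than $d$. For small $a\in\mathcal V$, let $E(a)$ be the sum of the terms of order at most $N$ in $U[|w|^2+a]$. By uniqueness, $E(0)=\Psi$ and $E(a^r)=E(a)^r$.

\begin{lem}\label{lem:formal}
The differential $dE_0$ is an isomorphism from $\mathcal V$ onto the real reduced caloric polynomials of degree less than $d$. There are $\eta_0,C_0$ such that, for $|a|\le\eta_0$, the function $E(a)$ is admissible on $Q_1$ and
\[
|a|\le C_0\sup_{Q_1}|E(a)-\Psi|,\qquad|\N(E(a))|\le C_0|a|^2|z|^{\beta d}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:formal}]
The linearization of (\ref{schur}) at $\Psi$ is $\mathsf D\bar{\mathsf D}v=\beta^2s(\partial_t-\Delta_w)v$, which is the heat equation. Its formal solution with datum $a_m(y)z^m$ is a combination of the terms $z^ms^j(\partial_t-\Delta_w)^ja_m$. For $a\in\mathcal V$ the solution is thus a reduced polynomial of degree less than $d$, and truncation does not affect it. Conversely, a reduced caloric polynomial solves the linearized equation formally, by linear independence of the reduced monomials. So it is the image of its part with $s=0$. This proves the first assertion. The first inequality follows, because $E$ is a smooth map into $C^0(\bar Q_1)$ with injective differential at $0$.

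Substitute $E(a)$ in (\ref{schur}). The difference of the two sides is a smooth function of $(a,z,s,y)$. It vanishes to order $N+1$ in $(z,\bar z,s)$, and to second order in $a$ by what we have just shown. So it is $O(|a|^2s|z|^{\beta d})$. Hence the Schur complement of the positive block $(E(a)_{k\bar l})$ in the complex Hessian is positive off $\Sigma$, and the second inequality holds.
\end{proof}

\begin{prop}\label{prop:high}
There is an $\ep=\ep(d)>0$ with the following property. If $u$ is a solution with $|u^r-\Psi|\le\ep$ on $Q_1$ for all $r\le1$, then there is an $a\in\mathcal V$ with $|a|\le\eta_0$ and $|u-E(a)|\le Cr^d$ on $Q_r$ for all $r\le1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:high}]
We first claim that there are $\lambda,\eta,C_1$ with the following property. Suppose $u$ is a solution and, on $Q_1$,
\[
|a|\le\eta,\qquad|u-E(a)|\le\sigma\le\eta,\qquad|\N(E(a))|\le\eta\sigma .
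\]
Then there is $b\in\mathcal V$ with $|b|\le C_1\sigma$ and $|u-E(a+b)|\le\lambda^d\sigma$ on $Q_\lambda$.

To see this, take $d'>d$ such that $[d,d')$ contains no degree, and $\lambda\le\lambda_1$ with $C_{d'}\lambda^{d'}<\lambda^d$. Given a sequence of counterexamples with $\eta_i\to0$, apply Proposition \ref{prop:approx} with $\tilde u_i=E(a_i)$, and Lemma \ref{lem:heat} with $d'$. Write the resulting polynomial as $P=dE_0(b)$. Since $E(a_i+\sigma_ib)=E(a_i)+\sigma_iP+o(\sigma_i)$, we reach a contradiction.

Now put $r_i=\lambda^i$, $\sigma_i=\ep r_i^{d-2}$ and $a_{(0)}=0$. We construct $a_{(i)}\in\mathcal V$ such that
\begin{equation}\label{induct}
\sup_{Q_1}\big|u^{r_i}-E(a_{(i)}^{r_i})\big|\le\sigma_i,\qquad\big|a_{(i)}^{r_i}\big|\le2C_0\ep,\qquad\big|(a_{(j+1)}-a_{(j)})^{r_j}\big|\le C_1\sigma_j\quad(j<i).
\end{equation}
Assume (\ref{induct}) for $i$. The part of degree $e$ of $a_{(j+1)}-a_{(j)}$ is at most $C_1\ep r_j^{d-e}$, and $e<d$. So $|a_{(i)}|\le C\ep$. By Lemma \ref{lem:formal} and scaling, $|\N(E(a_{(i)}^{r_i}))|\le C\ep^2r_i^d\le\eta\sigma_i$ if $\ep$ is small. The claim now gives $a_{(i+1)}$ satisfying the first and third bounds, with
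\[
\big|a_{(i+1)}^{r_{i+1}}\big|\le\lambda^{-2}(2C_0+C_1)\ep\le\eta_0 .
\]
Since $|E(a_{(i+1)}^{r_{i+1}})-\Psi|\le\sigma_{i+1}+\ep\le2\ep$, Lemma \ref{lem:formal} restores the second bound.

The $a_{(i)}$ converge to some $a$, with $|(a-a_{(i)})^{r_i}|\le C\sigma_i$. Hence $|u^{r_i}-E(a)^{r_i}|\le C\sigma_i$ on $Q_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By the last paragraph of Section \ref{sec:main}, it suffices to consider a solution $u$ on $Q_1$ that is uniformly close to $\Psi$, and to prove (\ref{regular}) near $\Sigma\cap Q_{1/4}$. Formula (\ref{edge}) will then follow from Lemma \ref{lem:normal}.

\emph{Step 1: expansions at each point.} Let $y_0=(w_0,t_0)\in\Sigma\cap\bar Q_{1/2}$. Translate $y_0$ to the origin and apply Theorem \ref{thm:eps}. After a dilation that depends only on $d$, Proposition \ref{prop:high} applies to $\hat u$. Now undo these changes. They are polynomial with bounded coefficients, and they multiply $z$ and $s$ by constants. By the chain rule, they take formal solutions of (\ref{schur}) to formal solutions.

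Write monomials as functions in the form $|z|^\kappa e^{\sqrt{-1}l\vartheta}(y-y_0)^\nu$. Only finitely many of them have $\kappa+|\nu|$ below a given bound. Given $m$, take $d$ large. We obtain a formal solution $U_{y_0}$ near $y_0$ whose Taylor terms with $\kappa+|\nu|<m$ add up to a function
\[
P_{y_0}=\sum_{\kappa,l}P_{y_0}^{\kappa,l}(y)\,|z|^\kappa e^{\sqrt{-1}l\vartheta}
\]
with bounded coefficients, such that, uniformly in $y_0$,
\begin{equation}\label{pointwise}
|u-P_{y_0}|\le C_m(|z|+|y-y_0|)^m\quad\text{for }t\le t_0 .
\end{equation}
The coefficients are determined by (\ref{pointwise}), so they do not depend on $m$.

\emph{Step 2: the coefficients are smooth.} Let $|y_0-y_1|=h$, with $t_1\le t_0$. Then $|P_{y_0}-P_{y_1}|\le Ch^m$ on $\{|z|+|y-y_1|\le h,\ t\le t_1\}$. By scaling and the equivalence of norms in finite dimensions,
\[
\big|\partial_y^\nu(P_{y_0}^{\kappa,l}-P_{y_1}^{\kappa,l})\big|\le Ch^{m-\kappa-|\nu|}\quad\text{at }y_0\text{ and at }y_1 .
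\]
These are Whitney's compatibility conditions. So $c_{\kappa,l}(y)=P_y^{\kappa,l}(y)$ is smooth, and $P_{y_0}^{\kappa,l}$ is its Taylor polynomial at $y_0$.

The only monomial in $z,\bar z,s$ with $\kappa=l$ is $z^l$. Put $a=c_{0,0}+2\Re\sum_{l\ge1}c_{l,l}z^l$. As $m\to\infty$, the Cauchy datum of $U_{y_0}$ agrees with $a$ to arbitrarily high order at $y_0$. Hence $U[a]$ is defined, and any given coefficient of $U[a]$ agrees at $y_0$ with that of $U_{y_0}$ for large $m$. By Borel's lemma there is a smooth $\Phi(z,s,y)$ with Taylor series $U[a]$ along $z=s=0$. Taking $y=y_0$ in (\ref{pointwise}) gives
\begin{equation}\label{flat}
u-\Phi=O(|z|^m)\quad\text{for every }m .
\end{equation}
Write $\Phi=\Phi_0(z,y)+s\Phi_1(z,s,y)$. Setting $s=0$ in (\ref{schur}) shows that $(\ddb\Phi_0)^n$ vanishes to infinite order. The coefficient of $s$ in (\ref{schur}) shows that $\Phi_1>0$ on $\Sigma$. So $\Phi$ is regular. Also $\N(\Phi)=O(|z|^m)$ for every $m$.

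\emph{Step 3: derivatives of the remainder.} Take a point $(x_0,t_0)$ where $\tau=|z|$ is small. Near it, each derivative of $\Phi$, and the inverse of its complex Hessian, is bounded by a power of $1/\tau$. Choose flat coordinates $x'$ centered at $x_0$ in which $\ddb\Phi(x_0,t_0)=\ddb|x'|^2$. Subtract from $u$ the pluriharmonic part of the second order spatial Taylor polynomial of $\Phi$, and the multiple of $t-t_0$ that makes the result a solution in the smooth model. By (\ref{flat}) and the bound on $\N(\Phi)$, this solution differs from $|x'|^2$ by $O(\tau^{-C}\varrho^3+\tau^m)$ on a cylinder of radius $\varrho$, when $\varrho$ is a high power of $\tau$. For a sufficiently high power, and $m$ large, this is $o(\varrho^2)$.

Theorem \ref{thm:savin} now bounds each derivative of $u$ by a power of $1/|z|$. Interpolating with (\ref{flat}), we see that every derivative of $u-\Phi$ vanishes to infinite order at $\Sigma$. So $u-\Phi$ is smooth and can be absorbed in $\Phi_0$.
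\end{proof}

\section{Regular potentials and construction of initial metrics.}\label{sec:normal}

The model still has one cone factor, and we put $\alpha_1=\min\{1,1/\beta\}$. In this section constants may depend on the potential.

\begin{lem}\label{lem:normal}
If $u$ is regular, then near $\Sigma$ the current $\ddb u$ is an $(\alpha_1,\beta)$ conical metric which is K\"ahler off $\Sigma$, and it has the form (\ref{edge}).
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Fix an integer $N\ge3\beta$ and a point $y\in\Sigma$. Move $y$ to the origin. By a linear change, arrange that $\Phi_1=1$ and $(\Phi_0)_{k\bar l}=\delta_{kl}$ there. For $m=1,\dots,N$ in turn, a substitution $w\mapsto w+g_mz^m$ removes the terms $z^m\bar w_l$ from the Taylor series of $\Phi_0$, and it does not affect those with smaller $m$. Then subtract the pluriharmonic Taylor terms up to order $N+1$. The result is a chart
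\[
F_y(z,w)=\big(c_yz,\ y+A_yw+g_y(z)\big),\qquad g_y(0)=0,
\]
and a regular potential $u_y$, both smooth in $y$.

Let $\mathfrak w=(w,\bar w)$ and $\mathfrak z=(z,\bar z)$ be ideals of Taylor series. The terms of the new $\Phi_0$ that are not divisible by $z\bar z$ lie in $\mathfrak w^2+\mathfrak z^{N+1}$. Suppose that $\Phi_0\in\mathfrak w^2+\mathfrak z^m$ with $m\le N$, which is true for $m=1$. Then $\partial_z\partial_{\bar w}\Phi_0\in\mathfrak w+\mathfrak z^{m-1}$. Since the complex Hessian has formally vanishing determinant,
\[
\partial_z\partial_{\bar z}\Phi_0\in(\mathfrak w+\mathfrak z^{m-1})^2\subset\mathfrak w^2+\mathfrak z^{m-1}.
\]
So $\Phi_0\in\mathfrak w^2+\mathfrak z^{m+1}$. By induction $\Phi_0\in\mathfrak w^2+\mathfrak z^{N+1}$. Therefore every Taylor term of $u_y-\Psi$ has degree at least $2+\alpha_1$. It follows that, for small $\rho$ and locally uniformly in $y$,
\begin{equation}\label{normal}
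u_y^{\rho}-\Psi=O(\rho^{\alpha_1})
\end{equation}
on bounded sets, and with all derivatives on compact sets off $\Sigma$.

The map $(z,y)\mapsto F_y(z,0)$ is a diffeomorphism near $\Sigma$. Consider the point $x=F_y(z,0)$ and put $\rho=|z|^\beta$. By (\ref{normal}), $\ddb u_y=\omega_\beta+O(\rho^{\alpha_1})$ at $(z,0)$, which gives positivity. For $r\ge c\rho$, (\ref{normal}) gives $|u_y-\Psi|\le Cr^{2+\alpha_1}$ on $B_r((z,0))$. For $r\le c\rho$, use flat coordinates in which the metric at $x$ is the identity. Taylor's theorem and (\ref{normal}) give a potential within $C\rho^{\alpha_1-1}r^3\le Cr^{2+\alpha_1}$ of the Euclidean one. So the metric is $(\alpha_1,\beta)$ conical.

Finally, use $(z,y)$ as coordinates. In the chart $F_y$, the vector $\partial_z$ remains $\partial_z$. A vector $\xi$ in the $y$ direction becomes $A_y^{-1}\xi+O(|z|)\partial_w+O(|z|)\partial_z$. The two error terms have lengths $O(\rho^{1/\beta})$ and $O(\rho)$. This proves (\ref{edge}), with $g_D(\xi,\xi)=|A_y^{-1}\xi|^2$.
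\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
Let $\theta$ be a K\"ahler form. Near a component of $D$, with section $S$, we construct a smooth $f=O(|S|^2)$ such that $(\theta+\ddb f)^n$ vanishes to infinite order. Start from $f=0$, and suppose that $(\theta+\ddb f)^n=O(|S|^m)$. In a chart, add $|z|^2P$ to $f$, where $P$ is a real homogeneous polynomial of order $m$ in $z,\bar z$ with coefficients smooth in $w$. The determinant changes by
\[
\det(\theta_{k\bar l})\,\partial_z\partial_{\bar z}(|z|^2P)+O(|z|^{m+1}).
\]
The map $P\mapsto\partial_z\partial_{\bar z}(|z|^2P)$ is bijective, so we can cancel the term of order $m$. Modulo $O(|S|^{m+1})$, the effect of a correction is linear over smooth functions. So the local corrections can be patched by a partition of unity. Borel's lemma then gives $f$.

The form $\theta+\ddb f_1$, with $f_1=f+|S|^{2\beta}$, has regular potentials. By Lemma \ref{lem:normal} it is a conical metric on a closed tubular neighborhood of $D$. For small $c>0$, the function $f_2=c\sum\log|S_j|^2+C$ is strictly $\theta$-plurisubharmonic off $D$. Choose $C$ so that $f_2>f_1+1$ on the boundary of the neighborhood. Take a regularized maximum of $f_1$ and $f_2$ inside the neighborhood, and $f_2$ outside. This potential equals $f_1$ near $D$ and defines a smooth K\"ahler metric off $D$.
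\end{proof}

\section{Sharpness of the condition at the crossings.}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $h=\Im(z_1\bar z_2)$ and $W=\{h>0\}\subset(\C^*)^2$. The set $W$ is connected, and $h$ is $\Delta$-harmonic of degree $\nu=1/\beta_1+1/\beta_2\le2$. Take $\chi\ge0$ in $C_c^\infty((0,\infty)^2)$, small in $C^2$ but not zero, and put
\[
\omega_0=\ddb\big(\log(1+s_1)+\log(1+s_2)+\chi(|z_1|,|z_2|)\,h\big).
\]
Near $D$ this is a product of metrics with regular potentials. So it is conical, by Lemma \ref{lem:normal}.

Choose $\theta_t$ and $\mu$ invariant under rotation of each $z_j$ and under complex conjugation. By uniqueness, the weak flow $\varphi$ is invariant under the diagonal circle action. The function $\varphi(\bar z,t)$ is also a weak flow. Put
\[
v(z,t)=\varphi(z,t)-\varphi(\bar z,t).
\]
If $h(z)=0$, then $\bar z$ lies on the circle orbit of $z$. So $v=0$ on $\partial W\setminus D$. At $t=0$ we have $v=2\chi h$. Lemma \ref{lem:comp}(b) gives $v\ge0$ on $W$. Moreover $\partial_tv=Lv$, where $L$ is the average of the Laplacians along the segment joining the two metrics. By the strong maximum principle, $v>0$ on $W$ for $t>0$.

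Suppose that (\ref{tangent}) holds at $((0,0),t_0)$, and move $t_0$ to $0$. Near the origin the chart has the form $(z_1e^{f_1},z_2e^{f_2})$, with $f_j$ holomorphic. After rotating the chart and multiplying the coordinates of $M$ by positive constants, we have $f_j(0)=0$. After decreasing $\gamma$, the estimate (\ref{tangent}) then holds for some potentials of $\omega(t)$ in the coordinates $z$ of $M$ themselves. Average these potentials over the diagonal circle. An invariant pluriharmonic function near the origin is constant. So the average differs from $\varphi$ by a function invariant under conjugation, and
\begin{equation}\label{upper}
v=O\big((\Psi-t)^{1+\gamma/2}\big).
\end{equation}
Also, let $K\Subset W$. Theorem \ref{thm:savin}, applied to the dilations of the flow potential, shows that on $\delta_{\sqrt{-t}}K$ the coefficients of $L-\Delta$, measured in $\omega_\beta$, tend to zero as $t\uparrow0$.

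We contradict (\ref{upper}) with a barrier. Let $X$ be the generator of the spatial dilations. The operator $\mathcal L=\Delta-X/2$ is symmetric for the weight $e^{-\Psi}$, and $\mathcal Lh=-\frac\nu2h$. The functions $(h-\eta)_+$, cut off far out, have compact support in $W$, and their Rayleigh quotients approach $\nu/2\le1$. So some smooth domain $K\Subset W$ has first Dirichlet eigenvalue $\lambda_K<1+\gamma/2$. Let $\phi>0$ be the eigenfunction. Choose $m>1$ and $k$ with $m\lambda_K<k<1+\gamma/2$, and set
\[
b=(-t)^k\,\phi^m\circ\delta_{1/\sqrt{-t}}\quad\text{on }\delta_{\sqrt{-t}}K .
\]
Then $|\ddb b|\le C(-t)^{k-1}\phi^{m-2}$, and
\[
(\partial_t-\Delta)b=-(-t)^{k-1}\phi^{m-2}\big[(k-m\lambda_K)\phi^2+m(m-1)|\partial\phi|^2\big].
\]
By Hopf's lemma the bracket has a positive lower bound on $K$. So $(\partial_t-L)b\le0$ for $-\tau\le t<0$, if $\tau$ is small. The function $b$ vanishes on the lateral boundary, and $v\ge cb$ at $t=-\tau$ for some $c>0$. The maximum principle gives $v\ge cb$ for $-\tau\le t<0$. Since $k<1+\gamma/2$, this contradicts (\ref{upper}).
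\end{proof}

\section{Appendix: comparison with Donaldson's H\"older classes.}

Suppose that all $\beta_j<1$ and that $0<\alpha<\alpha_D=\min\{1,1/\beta_j-1\}$. Note that $\alpha_D\le\alpha_*$. Put $\rho_j=|z_j|^{\beta_j}$. The initial metrics of \cite{CW} and \cite{GS} are of Donaldson's class $C^{\alpha,\beta}$ \cite{Don}. In fixed coordinates, such a metric is uniformly equivalent to $\omega_\beta$. Its coefficients in the coframe $\rho_jdz_j/z_j$, $dw_l$ are $C^\alpha$ for the cone distance, and the off-diagonal ones involving $j$ vanish on $\{z_j=0\}$. In this section constants may depend on the initial metric.

\begin{prop}\label{prop:don}
A metric $\omega_0$ of class $C^{\alpha,\beta}$ satisfies Definition \ref{def:conical}. For small $T$, the flow starting from it is of class $C^{\alpha,\beta}$, with coefficients that are $C^{\alpha,\alpha/2}$ on $M\times[0,T]$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:don}]
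Call a chart \emph{linear} if it arises from the fixed coordinates by flattenings, translations in $w$, and maps $(z_j,w)\mapsto(c_jz_j,Aw)$. For a linear chart $F$, the form $F_*\omega_\beta$ is parallel for the fixed cone metric. Its off-diagonal coefficients involving $j$ vanish unless $j$ has been flattened. On a ball of radius $r\le c\rho_j$, a flattened index $j$ changes these coefficients only by a phase $O(r/\rho_j)$. If they have size $O(\rho_j^\alpha)$, this change is $O(r^\alpha)$.

Given $p$ and $r$, flatten the indices for which $\rho_j(p)/r$ exceeds a large constant. Freeze the coefficients of $\omega_0$ at the point obtained from $p$ by setting the other $z_j$ to zero. This gives a linear chart in which $|F^*\omega_0-\omega_\beta|\le Cr^\alpha$ on a polydisc containing $B_{2r}(q)$. After dilation, $(F^*\omega_0-\omega_\beta)/(Cr^\alpha)$ is a closed current lying between $-\omega_\beta$ and $\omega_\beta$. On a slightly smaller polydisc it has a potential $v$ with bounded $L^1$ norm. Both $\Psi+v$ and $\Psi-v$ are plurisubharmonic, so $|v|\le C$ on $B_1(q)$. Thus $\Theta_{\omega_0}(r)\le Cr^\alpha$, with linear charts.

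For exponents $\gamma<\alpha_D$ we may take $g=0$ in Theorem \ref{thm:eps}, because $g$ contributes only $O(\ep r^{2+\alpha_D})$ to $\Psi\circ G^{-1}$ on $Q_r$. So the proof of (\ref{decay}) with $\gamma=\alpha$ uses only linear charts. For $p\notin D$ and $t>0$, it provides at each scale $r$ a parallel form $\sigma_{p,t,r}$ with a potential within $Cr^{2+\alpha}$ of a flow potential. These forms change by a factor $1+O(r^\alpha)$ from one scale to the next, so they are uniformly equivalent to $\omega_\beta$. Testing the potentials against a bump function shows that they converge to $\omega(p,t)$ as $r\to0$. Hence
\begin{equation}\label{frozen}
|\omega(p,t)-\sigma_{p,t,r}(p)|\le Cr^\alpha .
\end{equation}

When $r$ is a large multiple of $\rho_j(p)$, the index $j$ is not flattened. So (\ref{frozen}) shows that the off-diagonal coefficients of $\omega(p,t)$ involving $j$ are $O(\rho_j^\alpha)$. By the first paragraph, for every $r$ the coefficients of $\sigma_{p,t,r}$ then vary by $O(r^\alpha)$ within distance $cr$ of $p$.

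Finally, let $(p',t')$ be at parabolic distance at most a small multiple of $r$ from $(p,t)$. The forms $\sigma_{p,t,r}$ and $\sigma_{p',t',r}$ have potentials that differ by $O(r^{2+\alpha})$ on a common flat ball of radius comparable to $r$. Both are parallel, so they differ by $O(r^\alpha)$ there. Together with (\ref{frozen}), this shows that the coefficients of $\omega$ at $(p,t)$ and $(p',t')$ differ by $O(r^\alpha)$. At $t=0$, (\ref{frozen}) holds by construction, so the estimate extends to $t=0$.
\end{proof}

\end{document}
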